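\documentclass{article}
\usepackage[left=2.5cm,right=2.5cm,top=2cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,dsfont,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\IND}{\mathds{1}}
\newcommand{\ANG}[1]{\left\langle #1\right\rangle}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}

\title{Cutoff for Glauber dynamics of anharmonic interfaces on arbitrary graphs starting from super-harmonic laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
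\maketitle

\begin{abstract}
We consider the heat-bath Glauber dynamics of non-Gaussian gradient interfaces on arbitrary graphs of bounded degree. We prove that cutoff occurs as soon as the mixing time is much larger than both the relaxation time and the logarithm of the number of sites. For the systematic scan, the first condition suffices. The potentials are arbitrary uniformly convex functions, smoothed by a Gaussian kernel of arbitrarily small fixed width. The initial law is the non-linear analogue of a free field shifted by a super-harmonic function. The proof uses no eigenfunction of the dynamics, no curvature bound for it, and no homogenization. It rests on a general principle: for a log-concave target, a monotone chain inherits cutoff from any contractive chain whose speed is comparable to its own up to constant factors.
\end{abstract}

\section{Introduction}

The \textit{gradient interface model}, or Ginzburg--Landau $\nabla\varphi$ model, is a random surface whose energy is a convex function of the height differences. A quadratic energy gives the \textit{discrete Gaussian Free Field} (\textbf{DGFF}). On the lattice, other uniformly convex energies give surfaces with the same large-scale fluctuations \cite{NS}, and their Langevin dynamics obeys a non-linear parabolic equation in the hydrodynamic limit \cite{FS}. One expects the approach to equilibrium to be universal as well.

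The sharpest qualitative feature of this approach is the \textit{cutoff phenomenon}, in which the distance to equilibrium falls from one to zero in a negligible fraction of the mixing time. Peres proposed that, for natural chains, cutoff should follow from the \textit{product condition}: the mixing time is much larger than the relaxation time. This is false for general reversible chains \cite[Chapter 18]{LP}. It is true for birth-and-death chains \cite{DLP}, for walks on trees \cite{BHP}, and for non-negatively curved diffusions \cite{Salez}; see also \cite{PS1,PS2}. The last class contains the Langevin dynamics of convex interfaces.

Less is known for the heat-bath Glauber dynamics. Caputo, Labb\'e and Lacoin \cite{CLL} proved cutoff for convex potentials on a segment, and Ganguly and Gheissari \cite{GG} for the DGFF on a square. Bristiel \cite{Bri} then obtained the mixing profile of the DGFF on a large class of graphs, for super-harmonic initial conditions. All three works use the fact that the mean of a resampled height is a linear function of its neighbors. For a non-quadratic potential this fails in general at vertices of degree three or more. The speed of relaxation then depends on an unknown effective mobility, and on an arbitrary graph there is no scaling limit from which to compute it.

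In this paper we prove cutoff for such non-linear dynamics on arbitrary graphs of bounded degree, without computing the speed. We know of no published cutoff result for the heat-bath dynamics of a non-Gaussian gradient model beyond dimension one, even on the grid.

\subsection{Gradient interface model}

Let $(V\cup\partial V,\Ed)$ be a finite simple graph in which every edge has an endpoint in $V$ and some edge has an endpoint in the \textit{boundary} $\partial V$. We assume that $V$ is connected, that $N=|V|\geq2$, and that the degrees $d_x$, $x\in V$, are at most $D$. Functions $u\in\R^V$ are extended by zero to $\partial V$. We use the following quantities:
\begin{itemize}
\item the Euclidean norm $|u|$, and the weighted norm given by $\|u\|^2=\sum_{x\in V}d_xu_x^2$;
\item the \textit{spectral gap} of the graph, $\lambda=\min\{\sum_{xy\in\Ed}(u_x-u_y)^2:\|u\|=1\}$;
\item the \textit{ground state} $\phi$, which is the positive minimizer.
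\end{itemize}

\begin{defi}
Fix $\sigma,\kappa>0$. A potential $U:\R\to\R$ is \textit{admissible} if
\[
e^{-U(s)}=\int_\R e^{-W(\xi)}e^{-(s-\xi)^2/2\sigma^2}\,d\xi
\]
for some $W:\R\to\R\cup\{+\infty\}$ such that $W(\xi)-\kappa\xi^2/2$ is convex.

Give each edge $e=xy$ an orientation and an admissible potential $U_e$, and fix arbitrary heights on $\partial V$. The \textbf{gradient interface model} is the probability measure on $\R^V$
\[
\pi(dh)\propto e^{-H(h)}dh,\qquad H(h)=\sum_{e=xy}U_e(h_x-h_y).
\]
\end{defi}

\begin{remark}
An admissible bond is an arbitrary uniformly convex spring placed in series with a harmonic one. Examples include quadratic potentials, and $s^2/2-\log\cosh(\beta s)$ for $|\beta|<1$. Every uniformly convex function on $\R$ is a locally uniform limit of admissible potentials as $\sigma\to0$. No symmetry is required, and the potentials may vary from edge to edge.
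\end{remark}

We consider sequences of such models, indexed by an integer $n$ which is usually omitted. The parameters $D,\sigma,\kappa$ do not depend on $n$.

A law is called \textit{$\alpha$-convex} if its density is $e^{-F}$ with $F(h)-\alpha|h|^2/2$ convex, the value $+\infty$ being allowed. By the Brascamp--Lieb inequality \cite{BL}, such a law satisfies
\begin{equation}\label{eq:BL}
\Var(\varphi)\leq\Lip(\varphi)^2/\alpha,
\end{equation}
where $\Lip$ is the Euclidean Lipschitz constant.

After absorbing half of the Gaussian variance into $W$ and rescaling the heights, we may assume that $W$ is smooth and $\sigma^2=2$, with a new value of $\kappa$. We do so from now on, and set
\[
q=\frac{\kappa}{1+2\kappa}.
\]
Differentiating twice gives $U''(s)=\frac12-\frac14\Var(\xi)$, where $\xi$ has density proportional to the integrand above. Hence $q\leq U''\leq\frac12$ by \eqref{eq:BL}, and $\pi$ is $q\lambda$-convex.

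\subsection{Glauber dynamics}

Let $E_x$ be the Markov kernel that resamples $h_x$ from $\pi$ given the other heights. We study two evolutions, both denoted by $(P_t)$:
\begin{itemize}
\item In the \textbf{Glauber dynamics}, the sites carry independent Poisson clocks of rate one, and $E_x$ is applied whenever the clock of $x$ rings.
\item In the \textbf{systematic scan}, $V$ is split into at most $D+1$ independent sets, which are updated in turn. Time is discrete and counts complete sweeps.
\end{itemize}
Both chains are ergodic. The relaxation time of the Glauber dynamics is of order $1/\lambda$. The upper bound follows from \cite{ALZ}, and the lower bound from the test function $\sum_xd_x\phi_xh_x$. We use this fact only to interpret the results.

\subsection{Mixing time}

\begin{defi}
The \textit{mixing time} from an initial law $\mu$ is
\[
\tmix(\varepsilon)=\inf\{t:\|\mu P_t-\pi\|_{TV}\leq\varepsilon\}.
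\]
There is \textit{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ as $n\to\infty$, for every $\varepsilon\in(0,1/2)$.
\end{defi}

Throughout, \textit{increasing} means non-decreasing in each coordinate. A measure has \textit{increasing density} if its density with respect to $\pi$ is increasing. We write $\ANG{f,g}=\int fg\,d\pi$.

\section{Main result}

A DGFF shifted by a function $h_0$ has increasing density exactly when $h_0$ is super-harmonic. These are the noisy initial conditions of \cite{Bri}, and they suggest the following definition.

\begin{defi}
A law on $\R^V$ is \textit{super-harmonic} if it is $q\lambda$-convex and has increasing density.
\end{defi}

The main examples are the equilibrium in a non-negative external field, the equilibrium conditioned to lie above an arbitrary floor, and the equilibrium with higher boundary values. The last example includes the law of $h+M$, where $h\sim\pi$ and $M>0$ is a constant. For this initial condition our result takes an explicit form.

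\begin{thm}\label{thm:1}
Let $\mu$ be the equilibrium lifted by a height $M=M_n>0$, and set $r=M^2\lambda/\|\phi\|_\infty^2$. If
\[
r\to\infty\qquad\text{and}\qquad\log r\gg\lambda\log N,
\]
then the Glauber dynamics started from $\mu$ has cutoff. For the systematic scan, $r\to\infty$ suffices.
\end{thm}

On a box of side $n$ in $\mathbb Z^d$ we have $r\asymp M^2n^{d-2}$, and cutoff holds in every dimension whenever this quantity diverges. On a general graph $r\geq M^2/(DN^2)$. So from height $M=N^2$, the Glauber dynamics has cutoff on every sequence of graphs with $\lambda\to0$, and the scan has cutoff on every sequence with $N\to\infty$, expanders included.

Theorem \ref{thm:1} follows from our main theorem, which establishes the product condition as a criterion for cutoff.

\begin{thm}\label{thm:2}
Consider any sequence of gradient interface models and of super-harmonic initial laws. Suppose that for some $\varepsilon\in(0,1/2)$
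\[
\tmix(\varepsilon)\gg\frac1\lambda+\log N\quad\text{(Glauber dynamics)},\qquad\text{or}\qquad\tmix(\varepsilon)\gg\frac1\lambda\quad\text{(systematic scan)}.
\]
Then the corresponding chain has cutoff.
\end{thm}

Since the initial laws are arbitrary, the same holds for the worst case over any family of super-harmonic laws, whenever this worst case is finite.

We deduce Theorem \ref{thm:2} from a statement that involves no graph.

\begin{defi}
A Markov kernel $K$ preserving $\pi$ is \textit{monotone} if $K$ and its adjoint in $L^2(\pi)$ preserve bounded increasing functions. We say that $K$ is \textit{faster} than $K'$, and write $K\preceq K'$, if
\[
\nu K\varphi\leq\nu K'\varphi
\]
for every probability measure $\nu$ with increasing density and every increasing $\varphi$ with values in $[0,1]$. We write $K\lesssim K'$ if this holds up to an error $o(1)$, uniformly in $\nu$ and $\varphi$.
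\end{defi}

\begin{thm}[Comparison principle]\label{thm:3}
For each $n$, let $\pi$ and $\mu$ be $\alpha$-convex laws on $\R^N$, where $\alpha>0$ may depend on $n$. Assume that $\pi$ has a smooth positive density and that $d\mu/d\pi$ is increasing. Let $(P_t)$ be a semigroup of monotone kernels, in discrete or continuous time, and let $R$ be a monotone kernel, with $P_t\preceq I$ and $R\preceq I$. Let $\ell\geq\max(1,1/\alpha)$. Assume that, for an integer $C$ independent of $n$:
\begin{itemize}
\item[(A)] $R^m(\varphi^2)-(R^m\varphi)^2\leq C\Lip(\varphi)^2/\alpha$ for all $m\geq1$ and all Lipschitz $\varphi$;
\item[(B)] $\Lip(R^m\varphi)\leq C\|\varphi\|_\infty/\sqrt m$ for all $m\geq1$ and all bounded $\varphi$;
\item[(C)] $R^{Cm}\lesssim P_m$ and $P_{Cm}\lesssim R^m$ for every sequence of integers $m\gg\ell$.
\end{itemize}
If the mixing time of $(P_t)$ from $\mu$ is finite and $\tmix(\varepsilon)\gg\ell$ for some $\varepsilon\in(0,1/2)$, then $(P_t)$ has cutoff from $\mu$.
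\end{thm}

Assumption (C) determines the speed of $(P_t)$ only up to a factor $C^2$, yet the conclusion is sharp. For general chains, cutoff is not stable under bounded changes of the rates \cite{HP}.

The idea of the proof is to follow the expected time remaining until equilibrium. Together with the elapsed time, it forms a martingale. The comparison with $R$ bounds the increments of this martingale, but only on average over laws with increasing density. Log-concavity shows that such laws keep an increasing density, up to a small error, when they are conditioned on slowly varying observables. The bounds therefore hold along the trajectory, and the martingale is concentrated.

\begin{remark}
Theorem \ref{thm:2} does not cover every uniformly convex potential: we need the Gaussian smoothing in order to construct $R$. Unlike the Gaussian results of \cite{GG,Bri}, it does not treat deterministic initial conditions, and it gives neither the location nor the profile of the cutoff. The term $\log N$ comes from the fluctuations of the Poisson clocks.
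\end{remark}

\section{Properties of the Glauber dynamics}

In this section we construct a kernel $R$ satisfying (A), (B) and (C). Section \ref{sec:mono} proves Theorem \ref{thm:3}, and Section \ref{sec:end} completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}.

\subsection{Censoring}

The relation $K\preceq K'$ is equivalent to $\ANG{f,Kg}\leq\ANG{f,K'g}$ for all bounded increasing $f,g$. The next lemma is a form of the censoring and comparison inequalities of Peres--Winkler \cite{PW} and Fill--Kahn \cite{FK}.

\begin{lem}\label{lem:cens}
\begin{itemize}
\item[(i)] If $K_i\preceq K_i'$ are monotone kernels, then $K_1\cdots K_k\preceq K_1'\cdots K_k'$.
\item[(ii)] Consider a law whose log-density is a sum of finite concave functions of single coordinates and of differences of two coordinates. Let $E_B$ be the kernel that resamples the block of coordinates $B$. Then $E_B$ is monotone, $E_B\preceq I$, and $E_B\preceq E_{B_1}\cdots E_{B_k}$ whenever all the $B_i$ are contained in $B$.
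\end{itemize}
\end{lem}

\begin{proof}
For (i), replace the factors one at a time. At each step, the factors on the left are moved onto $f$ by taking adjoints, and those on the right are applied to $g$. Both functions remain increasing.

In (ii) the density is log-supermodular. Its conditional laws are therefore stochastically increasing in the conditioning and satisfy the FKG inequality \cite{KR}. So the self-adjoint kernel $E_B$ is monotone, and $E_B\preceq I$. The last claim follows from (i) and $E_B=E_BE_{B_1}\cdots E_{B_k}$.
\end{proof}

In particular, for both of our chains, $P_t$ is monotone and $P_t\preceq I$.

\subsection{Decomposition of the bonds}

We place two new variables $a_{e,x},a_{e,y}$ on each edge $e=xy$, and define
\[
\widehat\pi(dh,da)\propto\prod_{e=xy}\exp\Big(-\tfrac12(h_x-a_{e,x})^2-W_e(a_{e,x}-a_{e,y})-\tfrac12(a_{e,y}-h_y)^2\Big)\,dh\,da.
\]
The marginal of $h$ is $\pi$, and Lemma \ref{lem:cens} applies to $\widehat\pi$. The conditional laws are simple:
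\begin{itemize}
\item Given $a$, the heights are independent Gaussians. The height $h_x$ has variance $1/d_x$ and mean $Y_x=d_x^{-1}\sum_{e\ni x}a_{e,x}$.
\item Given $h$, the edges are independent and the law of $a$ is $1$-convex.
\end{itemize}

\begin{defi}
The \textit{reference kernel} $R$ on $\R^V$ samples $a$ given $h$, and then samples new heights given $a$.
\end{defi}

This is a split Gibbs sampler in the sense of \cite{VPD}, and it is reversible for $\pi$. Its advantage over the Glauber dynamics is that its linearization is symmetric.

\begin{lem}\label{lem:jac}
One can sample $a$ given $h$ as a function of $h$ and of independent noise, continuously differentiable in $h$, so that for every direction $u\in\R^V$
\begin{equation}\label{eq:jac}
\partial_uY_x=u_x-\frac1{d_x}\sum_{e=\{x,y\}}q_e(u_x-u_y),\qquad q\leq q_e\leq\tfrac12.
\end{equation}
The coefficient $q_e$ depends on $h$ and on the noise, but is the same for both endpoints of $e$.
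\end{lem}

\begin{proof}
Let $e=xy$ and $s=h_x-h_y$. Given $h$, the sum $a_{e,x}+a_{e,y}$ equals $h_x+h_y$ plus a centered Gaussian of variance $2$. The difference $\xi=a_{e,x}-a_{e,y}$ is independent of the sum, and has density $p_s(\xi)\propto\exp(-(\xi-s)^2/4-W_e(\xi))$. We sample it as a quantile of $p_s$.

For $\delta>0$, the ratio $p_{s+\delta}/p_s$ is increasing. With $\beta=1/(1+2\kappa)$, the ratio $p_{s+\delta}(\xi+\beta\delta)/p_s(\xi)$ is decreasing, because its logarithmic derivative is at most $\delta(\frac{1-\beta}2-\kappa\beta)=0$. Hence $0\leq\partial_s\xi\leq\beta$. This gives \eqref{eq:jac} with $q_e=(1-\partial_s\xi)/2$.
\end{proof}

The matrix in \eqref{eq:jac} has non-negative entries, so $R$ is monotone. Lemma \ref{lem:cens}(ii) for $\widehat\pi$ gives $R\preceq I$. The matrix is also self-adjoint for $\|\cdot\|$, with spectrum in $[0,1-q\lambda]$. So, for fixed noise, one step of $R$ contracts the distance $\|\cdot\|$ by a factor $1-q\lambda$.

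\begin{pro}\label{prop:AB}
For all $m\geq1$,
\[
R^m(\varphi^2)-(R^m\varphi)^2\leq\frac{2\Lip(\varphi)^2}{q\lambda},\qquad\Lip(R^m\varphi)\leq\sqrt{\frac Dm}\,\|\varphi\|_\infty.
\]
\end{pro}

\begin{proof}
Let $\varphi$ be $L$-Lipschitz for $\|\cdot\|$. Given $a$, the variance of $\varphi$ at the new heights is at most $L^2$. Their conditional mean is an $L$-Lipschitz function of $a$, because $\|Y(a)-Y(a')\|\leq|a-a'|$. By \eqref{eq:BL}, one step therefore produces a variance of at most $2L^2$. Apply this to $R^j\varphi$, which is $L(1-q\lambda)^j$-Lipschitz, and sum over $j<m$. Since $L\leq\Lip(\varphi)$, the first bound follows.

For the second bound, write $\|\nabla\varphi\|_*^2=\sum_x(\partial_x\varphi)^2/d_x$. The contraction property gives $\|\nabla R\varphi\|_*^2\leq R\|\nabla\varphi\|_*^2$. Moreover, $\partial_uR\varphi$ is the covariance, given $h$, between $\varphi$ at the new heights and $\sum_xu_x\sum_{e\ni x}a_{e,x}$. The latter variable has variance at most $\|u\|^2$, so $\|\nabla R\varphi\|_*^2\leq R(\varphi^2)-(R\varphi)^2$. Combining the two inequalities,
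\[
m\|\nabla R^m\varphi\|_*^2\leq\sum_{j=0}^{m-1}R^{m-1-j}\Big[R\big((R^j\varphi)^2\big)-(R^{j+1}\varphi)^2\Big]=R^m(\varphi^2)-(R^m\varphi)^2\leq\|\varphi\|_\infty^2.\qedhere
\]
\end{proof}

\subsection{Comparing the two processes}

Let $T_x$ be the local version of $R$: it samples $a$ given $h$, and then resamples only $h_x$ given $a$. By Lemma \ref{lem:jac}, $T_x$ contracts the coordinate $h_x$ by a factor $1-q$, so $T_x^k\to E_x$ as $k\to\infty$. One heat-bath update is thus worth infinitely many updates $T_x$. We now show that all but finitely many of them can be exchanged for a single update at a neighbor. The proof compares partial derivatives, in the manner of Aizenman and Grimmett \cite{AG}.

\begin{pro}\label{prop:trade}
There is an integer $k_0=k_0(D,q)$ such that, for all neighbors $x,y\in V$,
\[
T_x^{k_0}\,T_y\,T_x\preceq E_x.
\]
\end{pro}

\begin{proof}
For $\rho\in[0,1]$, let $T_{x,\rho}$ be the kernel that samples $a$ given $h$ and replaces $h_x$ by
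\[
\rho h_x+(1-\rho)Y_x+\sqrt{(1-\rho^2)/d_x}\;Z,
\]
where $Z$ is a standard Gaussian. This kernel is self-adjoint and monotone, with $T_{x,0}=T_x$ and $T_{x,1}=I$. At equilibrium and given $a$, the old and new heights form a Gaussian pair with correlation $\rho$. Gaussian integration by parts gives
\begin{equation}\label{eq:price}
\partial_\rho\ANG{f,T_{x,\rho}g}=d_x^{-1}\ANG{\partial_xf,T_{x,\rho}\partial_xg}.
\end{equation}

By mollification, it is enough to consider bounded increasing $f,g$ with bounded continuous derivatives. Set $F=T_x^kf$, $G=T_xg$ and
\[
\psi_k(\rho,s)=\ANG{F,T_{x,\rho}T_{y,s}G}.
\]
After $j\geq1$ applications of $T_x$, Lemma \ref{lem:jac} shows that the derivative of the final height at $x$ is at most $(1-q)^j$ with respect to the initial $h_x$, and at least $q/D$ with respect to $h_y$. For $k\geq1$ we deduce
\[
\partial_xF\leq\frac Dq(1-q)^k\,\partial_yF,\qquad\partial_xG\leq\frac Dq\,\partial_yG.
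\]
The same lemma gives
\[
\partial_xT_{y,s}G\leq T_{y,s}(\partial_xG+\partial_yG)\leq\frac{2D}q\,T_{y,s}\partial_yG,\qquad T_{x,\rho}\partial_yF\leq\partial_yT_{x,\rho}F.
\]
All these derivatives are non-negative. Using \eqref{eq:price} twice, we obtain
\begin{align*}
\partial_\rho\psi_k&\leq\ANG{T_{x,\rho}\partial_xF,\;\partial_xT_{y,s}G}\\
&\leq\frac{2D^2}{q^2}(1-q)^k\ANG{\partial_yT_{x,\rho}F,\;T_{y,s}\partial_yG}\leq\epsilon_k\,\partial_s\psi_k,\qquad\epsilon_k:=\frac{2D^3}{q^2}(1-q)^k.
\end{align*}
Therefore $\psi_k$ is non-decreasing along the segment from $(1,s)$ to $(0,s+\epsilon_k)$. Whenever $s+\epsilon_k\leq1$, this gives
\[
\psi_k(1,s)\leq\psi_k(0,s+\epsilon_k)=\psi_{k+1}(1,s+\epsilon_k).
\]
Choose $k_0\geq1$ with $\sum_{k\geq k_0}\epsilon_k\leq1$. Iterating and using $\partial_s\psi_k\geq0$, we get for every $k\geq k_0$
\[
\ANG{f,T_x^{k_0}T_yT_xg}=\psi_{k_0}(1,0)\leq\psi_k(1,1)=\ANG{f,T_x^{k+1}g}.
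\]
Letting $k\to\infty$ proves the claim.
\end{proof}

\begin{pro}\label{prop:comp}
There is an integer $C=C(D,q)$ with the following properties. For the systematic scan, $R^{Cm}\preceq P_m$ and $P_{Cm}\preceq R^m$ for all $m\geq1$. For the Glauber dynamics, the same inequalities hold up to an additive error $Ne^{-m}$.
\end{pro}

\begin{proof}
We condition on the clocks, so that $P_t$ becomes a product of kernels $E_x$.

\paragraph{The reference chain can keep up with the dynamics}
Call \textit{layer} a product $\prod_{x\in S}E_x$ over a set of sites at mutual distance at least $4$ in $V$. Choose a neighbor in $V$ of each $x\in S$, and let $S'$ be the set of these neighbors. Updates at distinct non-adjacent sites commute. Writing $T_S=\prod_{x\in S}T_x$, Proposition \ref{prop:trade} and Lemma \ref{lem:cens}(i) give
\[
T_S^{k_0}\,T_{S'}\,T_S\preceq\prod_{x\in S}E_x.
\]
Since $S$ is an independent set, $T_S$ amounts to sampling $a$ once and resampling the heights in $S$. So $R\preceq T_S$ by Lemma \ref{lem:cens}(ii) for $\widehat\pi$, and likewise $R\preceq T_{S'}$. Thus $R^{k_0+2}$ is faster than any layer.

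Every independent set splits into at most $(D+1)^3$ layers, which settles the case of the scan.

For the Glauber dynamics, call \textit{chain} a sequence of rings, increasing in time, whose consecutive sites are at distance at most $3$. The \textit{level} of a ring is the length of the longest chain ending at it. The rings of a given level form a layer, and rings at distance at most $3$ occur in the order of their levels. The updates can therefore be regrouped level by level. The expected number of chains of length $L$ before time $m$ is at most $N(D+1)^{3L}m^L/L!$, which is at most $Ne^{-m}$ for $L=\lceil e^2(D+1)^3\rceil m$. Outside an event of this probability, $R^{(k_0+2)L}$ is faster than the product of the updates.

\paragraph{The dynamics can keep up with the reference chain}
We work with $\widehat\pi$. Let $\widehat E_x$ resample $h_x$, and let $\widehat E_e$ resample the two variables on $e$. Any two of these kernels commute, except when they correspond to a vertex and an edge containing it. On functions of $h$, the kernel $E_x$ coincides with the joint resampling of $h_x$ and of all the edges at $x$. By Lemma \ref{lem:cens}, we can only slow down the evolution by deleting such an update, or by replacing it with $\widehat E_x$ followed by some of the $\widehat E_e$, $e\ni x$.

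Set $t_x^0=0$. Let $t_x^{j+1}$ be the first update of $x$ after all the times $t_y^j$, where $y\in V$ is equal or adjacent to $x$. For $1\leq j\leq m$, keep the update $\widehat E_x$ at time $t_x^j$, and keep $\widehat E_e$ just after time $\max_{x\in e\cap V}t_x^j$. Delete everything else.

Each vertex now alternates with each of its edges, starting with the vertex. By commutation, the remaining product equals $(\prod_x\widehat E_x\prod_e\widehat E_e)^m$. Between two functions of $h$, this operator acts as $R^m$. So the dynamics is faster than $R^m$ as soon as all the times $t_x^m$ have passed.

For the scan, this takes at most $m$ sweeps. For the Glauber dynamics, $\max_xt_x^m$ is a maximum, over at most $N(D+1)^m$ paths, of sums of $m$ independent exponential variables of mean one. It exceeds $Cm$ with probability at most $N(D+1)^m2^me^{-Cm/2}$, which is at most $Ne^{-m}$ for $C$ large.
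\end{proof}

\section{Monotone evolution for super-harmonic laws}\label{sec:mono}

This section proves Theorem \ref{thm:3}, and uses only the assumptions of that theorem.

\subsection{Conditioning on slow observables}

We start with a one-sided Poincar\'e inequality. For the uniform measure on a cube, an inequality of this type is due to Ferreira Pinto Jr.\ \cite{FP}, who obtained it from a directed heat equation. We use discrete steps of such a flow, together with Bochner's formula. Set
\[
J(\varphi)=\sum_{i=1}^N\int\min(\partial_i\varphi,0)^2\,d\pi.
\]

\begin{lem}\label{lem:dir}
For every $\varphi\in H^1(\pi)$, there is an increasing function $u$ with $\|\varphi-u\|_{L^2(\pi)}\leq10\sqrt{J(\varphi)/\alpha}$.
\end{lem}

\begin{proof}
All norms in this proof are those of $L^2(\pi)$. We may assume $J(\varphi)>0$. Choose $\epsilon>0$ with $\epsilon\|\nabla\varphi\|^2\leq J(\varphi)/2$, and let $\psi\in H^1(\pi)$ minimize the strongly convex functional
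\[
\alpha\|\psi-\varphi\|^2+J(\psi)+\epsilon\|\nabla\psi\|^2.
\]
Comparing with the value at $\varphi$ gives
\begin{equation}\label{eq:min}
\alpha\|\psi-\varphi\|^2+J(\psi)\leq\tfrac32J(\varphi).
\end{equation}
Write $\pi=e^{-H}$ and $\dive_\pi v=\dive v-\nabla H\cdot v$. The Euler--Lagrange equation is
\[
\alpha(\psi-\varphi)=\dive_\pi v,\qquad v_i=\beta(\partial_i\psi),\qquad\beta(s)=\min(s,0)+\epsilon s.
\]
Since $\epsilon\leq\beta'\leq1+\epsilon$, the equation is uniformly elliptic, and difference quotients show that $\psi\in H^2_{\rm loc}$. The chain rule then gives, almost everywhere,
\[
\partial_jv_i\,\partial_iv_j=\beta'(\partial_i\psi)\,\beta'(\partial_j\psi)\,(\partial_{ij}\psi)^2\geq0.
\]
For $\chi$ smooth and compactly supported, integration by parts yields
\[
\int\chi(\dive_\pi v)^2d\pi=\int\chi\Big(v\cdot\nabla^2H\,v+\sum_{i,j}\partial_jv_i\,\partial_iv_j\Big)d\pi-\int\Big(2(v\cdot\nabla\chi)\dive_\pi v+v\cdot\nabla^2\chi\,v\Big)d\pi.
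\]
This holds first for smooth $v$, and then for $v\in H^1_{\rm loc}$ by density. Let $\chi\geq0$ increase to $1$, with $\nabla\chi$ and $\nabla^2\chi$ tending uniformly to $0$. We obtain $\|\dive_\pi v\|^2\geq\alpha\|v\|^2\geq\alpha J(\psi)$, that is, $\alpha\|\psi-\varphi\|^2\geq J(\psi)$. Together with \eqref{eq:min}, this gives
\[
J(\psi)\leq\tfrac34J(\varphi),\qquad\|\psi-\varphi\|\leq\sqrt{3J(\varphi)/(2\alpha)}.
\]
Iterate the construction, stopping if $J$ vanishes. The iterates converge in $L^2(\pi)$ to a function with non-negative distributional derivatives, which has an increasing version. The bound follows from $\sqrt{3/2}\,(1-\sqrt{3/4})^{-1}<10$.
\end{proof}

\begin{defi}
A sequence of functions $\rho=\rho_n$ is \textit{slow} if it is bounded uniformly in $n$ and $\Lip(\rho)=o(\sqrt\alpha)$. A sequence of measures of bounded mass is \textit{almost increasing} if it is within $o(1)$, in total variation, of a sequence of measures with increasing densities.
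\end{defi}

A fixed Lipschitz function of finitely many slow functions is slow. Monotone kernels preserve almost increasing measures. If $K\lesssim K'$, then $\nu K\varphi\leq\nu K'\varphi+o(1)$ for every almost increasing $\nu$ and every uniformly bounded increasing $\varphi$.

\begin{pro}\label{prop:cond}
If $\nu$ is almost increasing and $\rho\geq0$ is slow, then $\rho\nu$ is almost increasing.
\end{pro}

Note that $\rho$ need not be monotone.

\begin{proof}
By truncation and mollification, we may assume that $\nu$ has density $w^2$, where $w\geq0$ is increasing, bounded and Lipschitz for each $n$. Choose $\eta>0$ with $\Lip(\rho)\leq\eta\sqrt\alpha$ and $\eta\to0$, and set $\varphi=w\sqrt{\rho+\eta}$. Since $\nabla w\geq0$,
\[
J(\varphi)\leq\int w^2\,\big|\nabla\sqrt{\rho+\eta}\big|^2d\pi\leq\frac{\eta\alpha}4\,\nu(1).
\]
Lemma \ref{lem:dir} provides an increasing $u$ with $\|\varphi-u\|_{L^2(\pi)}\to0$, and we may replace $u$ by its positive part. Then $u^2$ is increasing, and $\|u^2-\rho w^2\|_{L^1(\pi)}\to0$.
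\end{proof}

\subsection{Approximation of the evolution}

The hypothesis $\tmix(\varepsilon)\gg\ell$ remains true when $\varepsilon$ decreases. It is therefore enough to prove that $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ for each $\varepsilon$ that satisfies it. Fix such an $\varepsilon$, and a large integer $T$ independent of $n$. Set
\[
m=\lfloor\tmix(\varepsilon)/T\rfloor\gg\ell,\qquad\sP=P_m,\qquad\sR=R^m.
\]
Let $(X_j)_{j\geq0}$ be the chain with kernel $\sP$ started from $\mu$, and let $\mu_j$ be the law of $X_j$. It has increasing density. Below, all indices are fixed as $n\to\infty$. The assumptions have three consequences:
\begin{itemize}
\item By (B), $\sR\varphi$ is slow whenever $\varphi$ is uniformly bounded.
\item By (A) and \eqref{eq:BL}, a slow function has variance $o(1)$ under $\mu$, under $\pi$, and under $\sR^k(h,\cdot)$ uniformly in $h$.
\item By (C), $\sR^C\lesssim\sP$, and $\sP^{Ck}\lesssim\sR^k$ for each $k\geq1$.
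\end{itemize}

Conditioning turns the order between kernels into an order along the trajectory.

\begin{lem}\label{lem:path}
Let $\varphi$ be slow and increasing. For every $j$ and every $\delta>0$, with probability tending to one,
\[
\sR^C\varphi(X_j)-\delta\leq\varphi(X_{j+1})\leq\varphi(X_j)+\delta.
\]
\end{lem}

\begin{proof}
Fix $\eta>0$. For $b\in\R$, let $\chi_b$ be equal to $0$ below $b$, equal to $1$ above $b+\eta$, and affine in between.

By Proposition \ref{prop:cond}, the measure $\nu=(1-\chi_b(\varphi))\mu_j$ is almost increasing. Since $\sP\preceq I$,
\[
\p\big(\varphi(X_j)\leq b,\ \varphi(X_{j+1})\geq b+2\eta\big)\leq\nu\sP\big(\chi_{b+\eta}(\varphi)\big)\leq\nu\big(\chi_{b+\eta}(\varphi)\big)+o(1)=o(1).
\]
The measure $\nu'=\chi_{b+2\eta}(\sR^C\varphi)\mu_j$ is also almost increasing. Since $\sR^C\lesssim\sP$,
\[
\p\big(\sR^C\varphi(X_j)\geq b+3\eta,\ \varphi(X_{j+1})\leq b\big)\leq\nu'\sP\big(1-\chi_b(\varphi)\big)\leq\nu'\sR^C\big(1-\chi_b(\varphi)\big)+o(1).
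\]
The right-hand side is $o(1)$ by Chebyshev's inequality under $\sR^C(h,\cdot)$, because $\sR^C\varphi\geq b+2\eta$ on the support of $\nu'$. Take $\eta=\delta/4$ and a union bound over $b\in\eta\mathbb Z$. Only a bounded number of values of $b$ matter, as $\varphi$ is uniformly bounded.
\end{proof}

\subsection{A martingale with bounded increments}

\begin{pro}\label{prop:var}
There is a constant $C'$, depending only on $C$, such that for every slow increasing $g$ with values in $[0,1]$ and every $K\geq1$,
\[
\limsup_{n\to\infty}\ \Var\Big(\sum_{j=0}^{K-1}g(X_j)\Big)\leq C'K.
\]
\end{pro}

\begin{proof}
Let $\Theta$ be the sum in the statement. For $0\leq j\leq K$ define
\[
\tau_j=\sum_{i=0}^{K-1-j}\sP^ig,\qquad\bar\tau_j=\sR\tau_j,\qquad Z_j=\sum_{i<j}g(X_i)+\bar\tau_j(X_j).
\]
Both $\tau_j$ and $\bar\tau_j$ are increasing, and $\bar\tau_j$ is slow. With $\tau_j$ in place of $\bar\tau_j$, the process $Z$ would be the Doob martingale of $\Theta$.

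Telescoping gives $\tau_j-\sP^l\tau_j\leq l$ pointwise. Since $\sP^{Ck}\lesssim\sR^k\preceq I$, every almost increasing $\nu$ satisfies
\begin{equation}\label{eq:weak}
-o(1)\leq\nu(\tau_j-\sR^k\tau_j)\leq Ck\,\nu(1)+o(1).
\end{equation}

\paragraph{The increments of $Z$ are bounded}
Set $B=C(C+1)$, and consider the slow function $\zeta=\bar\tau_j-\sR^C\bar\tau_j-B$. Subtracting the cases $k=C+1$ and $k=1$ of \eqref{eq:weak} gives $\nu(\zeta)\leq o(1)$. By Proposition \ref{prop:cond} we may take $\nu=\zeta_+\mu_j$, and so $\mu_j(\zeta_+^2)\to0$.

We combine this with Lemma \ref{lem:path} for $\bar\tau_j$, and with the bound $0\leq\bar\tau_j-\bar\tau_{j+1}\leq1$. With probability tending to one,
\begin{equation}\label{eq:incr}
|Z_{j+1}-Z_j|\leq B+2.
\end{equation}

\paragraph{The process $Z$ is close to a martingale}
Set $O_j=(g(X_j),\bar\tau_j(X_j))\in\R^2$. Let $\rho=\prod_{i\leq j}\rho_i(O_i)$, where the $\rho_i$ are fixed non-negative Lipschitz functions. The measure $\nu=\e[\rho\,\IND_{X_j\in\cdot}]$ is obtained from $\mu$ by alternately multiplying by a slow function and applying $\sP$. It is therefore almost increasing. By the Markov property, $\e[\rho(\Theta-Z_j)]=\nu(\tau_j-\bar\tau_j)$. So \eqref{eq:weak} gives
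\begin{equation}\label{eq:mart}
-o(1)\leq\e[\rho(\Theta-Z_j)]\leq C\,\e[\rho]+o(1).
\end{equation}

\paragraph{Passing to the limit}
Take a subsequence that attains the $\limsup$ and along which the bounded vector $(O_0,\dots,O_K)$ converges in law. The variables $\Theta$ and $Z_j$ are fixed linear functions of this vector, and we keep the same notation for their limits.

In the limit, let $M_j=\e[\Theta\mid O_0,\dots,O_j]$. Sums of the above products $\rho$ approximate uniformly every non-negative continuous function of $(O_0,\dots,O_j)$. Hence \eqref{eq:mart} implies $0\leq M_j-Z_j\leq C$ almost surely. With \eqref{eq:incr}, we obtain $|M_{j+1}-M_j|\leq B+C+2$.

Finally $M_K=\Theta$, and $M_0$ is deterministic because slow functions have vanishing variance under $\mu$. Thus $\Var(\Theta)\leq(B+C+2)^2K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Set $K=T-C$. Since $(T-1)m<\tmix(\varepsilon)$, the increasing set $A=\{d\mu_{T-1}/d\pi>1\}$ satisfies $\mu_{T-1}(A)-\pi(A)>\varepsilon$. The function $\varphi=\sR\IND_A-\pi(A)$ is slow, increasing, and at most $1$. As $\sP^C\lesssim\sR$,
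\[
\mu_{K-1}(\varphi)\geq\mu_{T-1}(A)-\pi(A)-o(1)\geq\varepsilon-o(1).
\]
Under $\pi$, the function $\varphi$ has mean zero and variance $o(1)$. Let $g=\chi(\varphi)$, where $\chi$ equals $0$ below $\varepsilon/4$, equals $1$ above $\varepsilon/2$, and is affine in between. Then
\[
\p\big(g(X_{K-1})=1\big)\geq\varepsilon/2-o(1),\qquad\pi(g=0)=1-o(1).
\]

Let $k$ be the first integer with $km>\tmix(1-\varepsilon)$. It is bounded in $n$, so we may work along a subsequence on which it is constant. Suppose $k<K$. Since $\|\mu_k-\pi\|_{TV}\leq1-\varepsilon$,
\[
\p\big(g(X_k)=0\big)\geq\varepsilon-o(1).
\]
By Lemma \ref{lem:path}, every limit in law of $(g(X_j))_{j<K}$ is a non-increasing sequence. Its sum therefore equals $K$ with probability at least $\varepsilon/2$, and is at most $k$ with probability at least $\varepsilon$. Proposition \ref{prop:var} gives
\[
\frac{\varepsilon^2}2(K-k)^2\leq C'K.
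\]
In all cases $k\geq T-C-\sqrt{2C'T}/\varepsilon$ for large $n$. Since $\tmix(1-\varepsilon)\geq(k-1)m$,
\[
\liminf_{n\to\infty}\frac{\tmix(1-\varepsilon)}{\tmix(\varepsilon)}\geq1-\frac{C+1}T-\frac1\varepsilon\sqrt{\frac{2C'}T}.
\]
We conclude by letting $T\to\infty$.
\end{proof}

\section{Estimates on the mixing time}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We apply Theorem \ref{thm:3} with $\alpha=q\lambda$. Take $\ell=1/\alpha$ for the scan, and $\ell=1/\alpha+\log N$ for the Glauber dynamics. Proposition \ref{prop:AB} gives (A) and (B). Proposition \ref{prop:comp} gives (C), which remains true when $C$ is increased.
\end{proof}

To deduce Theorem \ref{thm:1}, we need a lower bound on the mixing time. We obtain it by following the logarithm of the difference between two trajectories, as in Nash's argument for parabolic equations \cite{Nash}. Set $\Phi(h)=\sum_xd_x\phi_xh_x$.

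\begin{lem}\label{lem:low}
Let $\mu$ be the equilibrium lifted by $M$. For all $j\geq0$,
\[
\mu R^j(\Phi)-\pi(\Phi)\geq\frac{M}{\|\phi\|_\infty}\,e^{-2\lambda j}.
\]
\end{lem}

\begin{proof}
Run $R$ from $h\sim\pi$ and from $h+M$, with the same noise. Let $u$ and $u'$ be the differences between the two trajectories before and after one step. Integrating \eqref{eq:jac} along a segment, we find coefficients $q_e\in[q,1/2]$ such that
\[
\frac{u'_x}{u_x}=\frac1{d_x}\sum_{e=\{x,y\}}\Big(1-2q_e+2q_e\,\frac{u_x+u_y}{2u_x}\Big).
\]
In particular, the difference remains positive on $V$. By concavity of the logarithm,
\[
\sum_xd_x\phi_x^2\log\frac{u'_x}{u_x}\geq-\sum_{e=xy}2q_e\Big(\phi_x^2\log\frac{2u_x}{u_x+u_y}+\phi_y^2\log\frac{2u_y}{u_x+u_y}\Big),
\]
where the term of a boundary endpoint is zero. The bracket is largest when $u_x:u_y=\phi_x^2:\phi_y^2$. Using $\log z\leq z-1$, it is at most
\[
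\frac{(\phi_x^2-\phi_y^2)^2}{\phi_x^2+\phi_y^2}\leq2(\phi_x-\phi_y)^2.
\]
So $\sum_xd_x\phi_x^2\log(u_x/\phi_x)$ decreases by at most $2\lambda$ at each step. Initially it is at least $\log(M/\|\phi\|_\infty)$. By Jensen's inequality, it is always at most $\log\Phi(u)$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $C$ be as in Proposition \ref{prop:comp}, and set $m=\lfloor\log r/(8C\lambda)\rfloor$. By assumption $m\gg1/\lambda$, and also $m\gg\log N$ in the case of the Glauber dynamics. Lemma \ref{lem:low} gives
\[
\mu R^{Cm}(\Phi)-\pi(\Phi)\geq r^{1/4}/\sqrt\lambda.
\]
The functions $R^j\Phi$ are $1$-Lipschitz for $\|\cdot\|$. By \eqref{eq:BL} and Proposition \ref{prop:AB}, the variance of $\Phi$ is therefore $O(1/\lambda)$ under both $\mu R^{Cm}$ and $\pi$. Consider the increasing event
\[
A=\big\{\Phi\geq\pi(\Phi)+r^{1/4}/(2\sqrt\lambda)\big\}.
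\]
Chebyshev's inequality gives $\pi(A)\to0$ and $\mu R^{Cm}(A)\to1$. By Proposition \ref{prop:comp}, $\mu P_m(A)\to1$ as well. Hence $\tmix(\varepsilon)\geq m$ for every $\varepsilon\in(0,1)$ and all large $n$, and Theorem \ref{thm:2} applies.
\end{proof}

\end{document}
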